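# A short proof that the Joswig–Ziegler polytopes are Babson–Billera–Chan spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joswig and Schröder proved that the boundaries of the neighborly cubical polytopes of Joswig and Ziegler are among the cubical spheres that Babson, Billera and Chan build by repeated fissuring. We give a short direct proof. The faces of the polytope are the sign vectors of the solutions of a recurrence that is linear in absolute values, and each step of the recurrence performs one fissure. No list of facets is needed for either object. The non-recursive description of the spheres has a separate proof of a few lines, and the cubical Gale evenness criterion follows as a corollary.

## 1. The theorems

Fix $n>d\ge3$ and write $[k]=\{1,\dots,k\}$. A sign vector $\alpha\in\{+,-,0\}^k$ with zero set $Z(\alpha)$ denotes the face
$$\{x\in[-1,1]^k: x_i=\alpha_i\text{ for } i\notin Z(\alpha)\},$$
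which has dimension $|Z(\alpha)|$. We write $\alpha\le\beta$ for inclusion of faces. This means that $\beta$ arises from $\alpha$ by changing some entries to $0$. The *mirror* of a simplicial complex $T$ on $[k]$ is $M(T)=\{\alpha: Z(\alpha)\in T\}$.

**The spheres** [BBC, JS]. A *BBC sequence* consists of simplicial $(d-1)$-balls $T_d,\dots,T_{n-1}$, with $T_k$ on $[k]$, such that each $T_{k+1}$ is the cone with apex $k+1$ over a ball $B_k\subseteq\partial T_k$. In particular $T_d$ is a simplex, and every facet of $T_k$ contains $k$.

Let $S_{d+1}$ be the boundary of the $(d+1)$-cube. For $d<k<n$, call a facet $\beta$ of $S_k$ *positive* if $Z(\beta)\in T_k$, and *negative* otherwise. Let $S_k^+$ and $S_k^-$ be the subcomplexes generated by these two classes. The next complex is the *fissure*
$$S_{k+1}=\big(S_k^+\times\{+\}\big)\cup\big((S_k^+\cap S_k^-)\times\{0\}\big)\cup\big(S_k^-\times\{-\}\big).\tag{1}$$
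The basic properties of this construction, from [BBC], are
$$S_{d+1},\dots,S_n\text{ are $d$-spheres},\qquad S_k^+=M(T_k),\qquad S_k^+\cap S_k^-=M(\partial T_k).\tag{2}$$
For completeness we prove them in Section 4. The sphere $S_n$ is called $\operatorname{bbc}(\mathcal T)$ in [JS].

Let $p_1,\dots,p_{n-1}\in\mathbb R^{d-1}$ be the vertices of a polytope, no $d$ of them on a hyperplane, and put $P_k=\operatorname{conv}(p_1,\dots,p_k)$. The *pulling triangulation* $T_k$ of $P_k$ has the facets $G\cup\{k\}$, where $G$ is a facet of $P_k$ not containing $k$. For $k>d$ each such $G$ is also a facet of $P_{k-1}$, so these triangulations form a BBC sequence. The *cyclic sequence* is the case $p_i=(i,i^2,\dots,i^{d-1})$.

**The polytopes** [JZ]. For $0<\varepsilon\le1$ put $R_s=2^{\binom s2}\varepsilon^{1-s}$, and consider the deformed cube
$$\varepsilon|z_s|\le R_s-(-1)^s\sum_{t=1}^{s-1}\binom{s-2}{t-1}z_t\qquad(1\le s\le n).\tag{3}$$
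A face is labelled by the sign vector whose $s$-th entry is the sign of $z_s$ if the $s$-th inequality is tight on the face, and $0$ otherwise. The polytope $\operatorname{ncp}_{d+1}(n)$ is the projection of this cube to the last $d+1$ coordinates, for sufficiently small $\varepsilon$.

The main result of Joswig and Schröder is the following.

**Theorem 1** ([JS, Corollary 3.5]). *For the cyclic sequence, the map*
$$\Phi(\alpha)=(\alpha_n,-\alpha_{n-1},\dots,(-1)^{n+1}\alpha_1)$$
*is an isomorphism from $S_n$ onto the boundary complex of $\operatorname{ncp}_{d+1}(n)$.*

They deduce it from the next theorem, which we also prove. Their "type" of a facet is our $n-m$.

**Theorem 2** ([JS, Theorem 3.1]). *Take any BBC sequence. Let $\alpha\in\{+,-,0\}^n$ have zero set $Z$ of size $d$, and let $m=\max Z$. Then $\alpha$ is a facet of $S_n$ if and only if the following hold.*

1. *If $m>d$, then $Z\setminus\{m\}\in\partial T_{m-1}$.*
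2. *If $d<m<n$, then $\alpha_{m+1}=+$ exactly when $Z\in T_m$.*
3. *$\alpha_j=-$ for all $j\ge m+2$.*

## 2. Earlier proofs and what is new

I know of two earlier routes to Theorem 1.

* Joswig and Schröder [JS] compare two lists of facets. One is Theorem 2, which they prove by an induction that checks both inclusions type by type. The other is the cubical Gale evenness criterion [JZ, Theorem 18]. It rests on a classification of the positive circuits of a family of perturbed matrices, using the alternating oriented matroid and its dual.
* Sanyal and Ziegler [SZ] build a deformed cube from a Gale transform of a neighborly polytope. They determine the vertex figures of its projection through Gale duality and lexicographic triangulations. This recovers the polytopes of [JZ] and realizes spheres of [JS]. Their analysis applies to all simplicial polytopes, as noted in [AKN].

What is new here is the proof. It shows that the two constructions follow the same recursion, so neither recursion has to be solved. Theorem 1 then needs neither Theorem 2 nor the cubical Gale criterion, and it uses no oriented matroids, Gale duality or lexicographic triangulations. It applies directly to the inequalities (3). No result of [BBC], [JZ], [JS] or [SZ] is assumed.

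Several ideas are borrowed. Projecting a deformed cube with a small parameter comes from [JZ]. Taking the coefficients from linear dependencies of an arbitrary polytope comes from [SZ]. Step 1 below is complementary slackness, an explicit form of the projection lemmas in those papers. The cutting of a normal fan in Step 3 is closely related to the separating hypersurfaces of [BCLS, Section 5].

## 3. Proof of Theorem 1

It costs nothing to treat the pulling triangulations of any points $p_1,\dots,p_{n-1}$ as in Section 1. Let $v_i\in\mathbb R^d$ be a positive multiple of $(1,p_i)$. Any $d$ of these vectors form a basis. We can therefore choose real numbers $a_{ki}$, for $1\le i\le k<n$, such that
$$a_{kk}=-1\quad\text{and}\quad\sum_{i\le k}a_{ki}v_i=0\qquad(d<k<n).\tag{4}$$
Consider
$$C=\{x\in\mathbb R^n:\varepsilon|x_i|\le r_i(x)\text{ for all }i\},\qquad r_i(x)=b_i+\sum_{k=i}^{n-1}a_{ki}x_{k+1}.$$
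Call $b$ *admissible* if, for each $i$, the inequalities for $x_{i+1},\dots,x_n$ imply $r_i(x)>0$. This can be arranged by choosing $b_n,\dots,b_1$ large in turn.

For admissible $b$, the map $x\mapsto(\varepsilon x_i/r_i(x))_i$ is a homeomorphism from $C$ onto $[-1,1]^n$. Its inverse is found by solving for $x_n,\dots,x_1$ in turn. It carries
$$F_\alpha=\{x\in C:\varepsilon\alpha_ix_i=r_i(x)\text{ for }i\notin Z(\alpha)\}$$
onto the face $\alpha$. So $C$ is an $n$-polytope, every $F_\alpha$ is nonempty, and $F_\alpha\subseteq F_\beta$ exactly when $\alpha\le\beta$. Let $\pi$ be the projection to the first $d+1$ coordinates.

**Theorem 3.** *Assume (4). For all sufficiently small $\varepsilon>0$ and every admissible $b$, the map $\alpha\mapsto\pi(F_\alpha)$ is an isomorphism from $S_n$ onto the boundary complex of $\pi(C)$.*

*Proof.* Put $f_k(y)=\sum_{i\le k}a_{ki}|y_i|$, with $f_0=0$. For $d<k\le n$, let $Y_k$ be the set of nonzero $y\in\mathbb R^k$ satisfying the recurrence
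$$\varepsilon y_{j+1}=f_j(y)\qquad(d<j<k).\tag{5}$$
Let $\Sigma_k$ be the set of sign vectors of points of $Y_k$.

**Step 1. The map $\alpha\mapsto\pi(F_\alpha)$ identifies $\Sigma_n$ with the boundary complex of $\pi(C)$.**

The equations $c_{k+1}=\varepsilon y_{k+1}-f_k(y)$, for $0\le k<n$, are triangular. They define a bijection $y\mapsto c$ of $\mathbb R^n$ that fixes $0$. Comparing coefficients of $x$ gives
$$\sum_i b_i|y_i|-c\cdot x=\sum_i\big(|y_i|\,r_i(x)-\varepsilon y_ix_i\big).$$
On $C$ each term on the right is nonnegative, and all terms vanish exactly on $F_{\operatorname{sign}y}$. So $F_{\operatorname{sign}y}$ is the face of $C$ on which $c$ is maximal.

The preimages in $C$ of the nonempty proper faces of $\pi(C)$ are the faces that maximize some $c\ne0$ with $c_{d+2}=\dots=c_n=0$. This condition on $c$ says exactly that $y\in Y_n$. Taking preimages preserves and reflects inclusion, so the claim follows.

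**Step 2. Let $d<k<n$ and let $\varepsilon$ be small. If $y\in Y_k$ has zero set $Z$ of size $d$, then $f_k(y)>0$ when $Z\in T_k$, and $f_k(y)<0$ otherwise.**

Suppose there is a sequence of counterexamples with $\varepsilon\to0$. After scaling and passing to a subsequence, $Z$ is fixed, $\|y\|=1$, and $|y_i|\to u_i$ for each $i$. Then $u$ is a nonnegative unit vector vanishing on $Z$. By (5), $f_j(u)=0$ for $d<j<k$.

Let $h$ be the linear form on $\mathbb R^d$ with $h(v_i)=u_i$ for $i\le d$. If $d<j\le k$ and $u_i=h(v_i)$ for all $i<j$, then (4) gives $f_j(u)=h(v_j)-u_j$. By induction on $j$,
$$u_i=h(v_i)\quad(i<k),\qquad f_k(u)=h(v_k)-u_k.$$

* Suppose $k\notin Z$, so that $Z\notin T_k$. Then $h$ vanishes on a basis. Hence $h=0$, $u_k=1$ and $f_k(u)=-1$.
* Suppose $k\in Z$. Then $u_k=0$, so $h\ne0$. The form $h$ is nonnegative on $v_1,\dots,v_{k-1}$. It vanishes on the $d-1$ vectors indexed by $Z\setminus\{k\}$, and hence on no other $v_i$. So $f_k(u)=h(v_k)$ is nonzero. It is positive exactly when $Z\setminus\{k\}$ is a facet of $P_k$, that is, when $Z\in T_k$.

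In both cases $f_k(u)$ has the asserted strict sign. Since $f_k(y)\to f_k(u)$, this is a contradiction.

**Step 3. For small $\varepsilon$, we have $\Sigma_k=S_k$ for all $k$.**

This holds for $k=d+1$, because $Y_{d+1}=\mathbb R^{d+1}\setminus\{0\}$. Suppose it holds for some $k<n$. By (5),
$$\Sigma_{k+1}=\{(\operatorname{sign}y,\ \operatorname{sign}f_k(y)):y\in Y_k\}.$$

Fix $\alpha\in S_k$. Wherever $\operatorname{sign}y\ge\alpha$ we have $|y_i|=\alpha_iy_i$, so $f_1,\dots,f_k$ are linear there. Therefore
$$K=\{0\}\cup\{y\in Y_k:\operatorname{sign}y\ge\alpha\}$$
is the intersection of a closed orthant with a linear subspace. The extreme rays of such a cone are spanned by its nonzero points of minimal support. Since $\Sigma_k=S_k$, their sign vectors are exactly the facets of $S_k$ containing $\alpha$. These have $d$ zeros, by (2). By Step 2, $f_k$ is positive on the rays of positive facets and negative on the rays of negative facets.

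The points of $K$ with sign vector $\alpha$ form its relative interior. They are thus the strictly positive combinations of generators of all its extreme rays. On these points the linear function $f_k$ takes

* a positive value if and only if $\alpha\in S_k^+$,
* a negative value if and only if $\alpha\in S_k^-$,
* the value $0$ if and only if $\alpha\in S_k^+\cap S_k^-$.

This is the rule (1), so $\Sigma_{k+1}=S_{k+1}$. Together with Step 1, this proves the theorem. ∎

*Proof of Theorem 1.* Substitute $z_s=(-1)^{s+1}x_{n+1-s}$. Then (3) becomes the system defining $C$, with
$$a_{ki}=(-1)^{k+1-i}\binom{n-1-i}{n-1-k},\qquad b_i=R_{n+1-i}.$$
The projection becomes $\pi$, and $F_\alpha$ is the face labelled $\Phi(\alpha)$. It remains to check the two hypotheses of Theorem 3.

For (4), take $v_i=\binom{n-2}{i-1}(1,i,\dots,i^{d-1})$. Clearly $a_{kk}=-1$. Since $\binom{n-1-i}{n-1-k}\binom{n-2}{i-1}=\binom{n-2}{k-1}\binom{k-1}{i-1}$, we get
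$$\sum_{i\le k}a_{ki}v_i=-\binom{n-2}{k-1}\sum_{i=1}^k(-1)^{k-i}\binom{k-1}{i-1}(1,i,\dots,i^{d-1}).$$
For $k>d$ this vanishes, because each coordinate is a $(k-1)$-st finite difference of a polynomial of degree less than $k-1$.

For admissibility we repeat the estimate of [JZ]. Suppose inductively that $|z_t|<2R_t/\varepsilon$ for all $t<s$. The sum in (3) is empty for $s=1$. For $s\ge2$ its absolute value is less than $2^{s-2}\cdot2R_{s-1}/\varepsilon=R_s$. So the right side of (3) lies strictly between $0$ and $2R_s$, and the $s$-th inequality gives $|z_s|<2R_s/\varepsilon$. ∎

**Example.** For $d=3$ and $n=5$, the recurrence is the single equation
$$\varepsilon y_5=|y_1|-|y_2|+|y_3|-|y_4|.$$
On vectors in $\mathbb R^4$ with three zeros, the right side is positive exactly for the zero sets $\{2,3,4\}$ and $\{1,2,4\}$. These are the triangles of the pulling triangulation of a quadrilateral.

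## 4. Arbitrary BBC sequences

This section is independent of Section 3. The balls $T_k$ need not be polytopal or piecewise linear.

*Proof of (2).* We use invariance of domain and the collar theorem: the boundary of a compact topological manifold has a collar neighborhood [H, Theorem 2B.3 and Proposition 3.42].

Suppose $k<n$ and $S_k$ is a $d$-sphere containing $M=M(T_k)$, as is clear for $k=d+1$. The open star of each vertex of $M$ is an open cone over the ball $T_k$. So $M$ is a compact $d$-manifold with boundary $M(\partial T_k)$. Its facets are the positive facets of $S_k$. Hence $S_k^+=M$, and $S_k^-$ is the closure of the complement of $M$. By invariance of domain, the two meet in $\partial M$.

Thus (1) inserts $\partial M\times[-1,1]$ between $M$ and $S_k^-$. By the collar theorem, $M$ with this cylinder attached is homeomorphic to $M$ by a map that sends $(x,-1)$ to $x$ for $x\in\partial M$. So $S_{k+1}$ is homeomorphic to $S_k$. Finally, if $k+1<n$, then
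$$M(T_{k+1})=M(B_k)\times[-1,1]\subseteq\partial M\times[-1,1]\subseteq S_{k+1},$$
and the induction continues. ∎

*Proof of Theorem 2.* Read $\alpha$ from left to right, starting at position $\ell=\max(m,d+1)$.

The prefix of length $\ell$ is a facet of $S_\ell$ exactly when condition 1 holds. For $m>d+1$ this is the middle term of (1), by (2). For $m\le d+1$ both statements are always true.

Each later entry $\alpha_{k+1}$, for $k\ge\ell$, is nonzero. By (1), the prefix of length $k+1$ is a facet exactly when the prefix of length $k$ is a facet and $\alpha_{k+1}$ is its sign. That sign is $+$ if $Z\in T_k$ and $-$ otherwise. For $k=m$ this is condition 2. For $k>m$ it is condition 3, because every facet of $T_k$ contains $k$ and $Z$ does not. ∎

## 5. Consequences

The following known results now follow quickly.

**The cubical Gale evenness criterion** [JZ, Theorem 18]. For the cyclic sequence, condition 1 of Theorem 2 is Gale's ordinary evenness condition for $Z\setminus\{m\}$ in $[m-1]$. Given this, $Z\in T_m$ says that the condition persists in $[m]$. Equivalently, the run of zeros immediately before position $m$ has even length. Applying $\Phi$ gives the criterion.

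**Polytopality** [SZ]. By Theorem 3, $S_n$ is polytopal whenever the BBC sequence consists of the pulling triangulations of a polytope with ordered vertices in general position.

**Neighborliness** [BBC, JZ]. By (1) and (2), or directly if $n=d+1$,
$$M(\partial T_{n-1})\times[-1,1]\subseteq S_n.\tag{6}$$
So if $\partial T_{n-1}$ contains every $r$-subset of $[n-1]$, then $S_n$ contains the $r$-skeleton of the $n$-cube. For the cyclic sequence this holds with $r=\lfloor(d-1)/2\rfloor$.

**Surfaces** [JS, Section 4]. Take the cyclic sequence with $d=3$, and let $\Gamma$ be the cycle $1,2,\dots,n$. Deleting $n$ from a face of $\Gamma$ leaves a face of $\partial T_{n-1}$. By (6), the surface $M(\Gamma)$ lies in $S_n$. By Theorem 1, it embeds with flat faces in a Schlegel diagram of $\operatorname{ncp}_4(n)$ in $\mathbb R^3$.

## References

[AKN] R. M. Adin, D. Kalmanovich and E. Nevo, *On the cone of $f$-vectors of cubical polytopes*, Proc. Amer. Math. Soc. 147 (2019), 1851–1866.

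[BBC] E. K. Babson, L. J. Billera and C. S. Chan, *Neighborly cubical spheres and a cubical lower bound conjecture*, Israel J. Math. 102 (1997), 297–315.

[BCLS] A. Balakin, S. Cox, G. Loho and B. Sturmfels, *Maxout polytopes*, arXiv:2509.21286.

[H] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[JS] M. Joswig and T. Schröder, *Neighborly cubical polytopes and spheres*, arXiv:math/0503213, whose numbering we follow. Journal version: M. Joswig and T. Rörig, Israel J. Math. 159 (2007), 221–242.

[JZ] M. Joswig and G. M. Ziegler, *Neighborly cubical polytopes*, Discrete Comput. Geom. 24 (2000), 325–344; arXiv:math/9812033.

[SZ] R. Sanyal and G. M. Ziegler, *Construction and analysis of projected deformed products*, Discrete Comput. Geom. 43 (2010), 412–435; arXiv:0710.2162.
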